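# The Non-Redundancy of BoolBCK is Super-linear but Near-linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-redundancy (NRD) of a predicate is the largest number of constraints on $n$ variables of which none is implied by the others. Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlström proved an $\Omega(n^{6/5})$ lower bound for every nontrivial proper projection of the predicate $\mathrm{BoolBCK}$, and asked what happens for the predicate itself. The best known bounds were $\Omega(n)$ and $\tilde O(n^{3/2})$. We prove that its non-redundancy is at least $\Omega(n\log^{c}n)$ for a constant $c>0$, and at most $n^{1+o(1)}$. The same holds for the ternary predicate $\mathrm{BCK}$.

The lower bound applies to every Boolean predicate that is not closed under five-term alternating sums. The upper bound follows from a general criterion, which rests on a decomposition theorem for real linear systems on hypergraphs. In particular, near-linear non-redundancy requires neither balance nor a Mal'tsev embedding.

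## 1 Introduction

An instance of a constraint satisfaction problem is *non-redundant* if each of its constraints is the only one violated by some assignment. The largest size $\mathrm{NRD}(P,n)$ of such an instance, for a predicate $P$ and $n$ variables, was introduced in [BCK20]. Up to logarithmic factors it determines how far instances of the complementary predicate can be sparsified [BG25]. One therefore wants to know when it is *linear*, that is $O(n)$, and when it is *near-linear*, that is $n^{1+o(1)}$.

**Predicates with linear NRD.** The known linear bounds come from embeddings into groups or Mal'tsev algebras [BCK20, CJP20, LW20]. A Boolean predicate has such an embedding exactly when it is *balanced*, meaning that it contains every 0/1 vector that is an odd-length alternating sum of its tuples [CJP20, BGJLW25]. For arity three, these embeddings are characterized by Abelian covers [BGP26]. It has been suggested that they account for all predicates with linear, or even near-linear, NRD (see [BGJLW26]).

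**The first open cases.** A Boolean predicate that is not closed under three-term alternating sums has NRD $\Omega(n^2)$ [CJP20]. The canonical example for five terms is $\mathrm{BoolBCK}\subseteq\{0,1\}^9$, the set of $3\times3$ permutation matrices other than the identity. Its ternary counterpart is
$$\mathrm{BCK}=\{111,222,012,120,201\}.$$
Let $\mathrm{BoolBCK}^+$ and $\mathrm{BCK}^+$ be obtained by adding the identity matrix and $000$, respectively.

Using shrinking instances, [BGJLW26] proved that every nontrivial projection of the conditional predicate $\mathrm{BoolBCK}\mid\mathrm{BoolBCK}^+$ to at most eight coordinates has NRD $\Omega(n^{6/5})$. The case of all nine coordinates is the main question left there. Subsequently, [BCG+26] proved $\mathrm{NRD}(\mathrm{BCK},n)=O(n^{4/3})$ and $\mathrm{NRD}(\mathrm{BoolBCK},n)=O(n^{3/2}\log^{5/2}n)$. No lower bound beyond $\Omega(n)$ was known for either predicate.

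### 1.1 Our Contributions and Technical Overview

**Theorem 1.** *We have*
$$\Omega(n\log^{1/150}n)\le \mathrm{NRD}(\mathrm{BoolBCK},n)\le n\exp\big(O((\log n)^{8/9}\log\log n)\big),$$
$$\Omega(n\log^{1/150}n)\le \mathrm{NRD}(\mathrm{BCK},n)\le n\exp\big(O((\log n)^{2/3}\log\log n)\big).$$
*The same bounds hold for $\mathrm{BoolBCK}\mid\mathrm{BoolBCK}^+$ and $\mathrm{BCK}\mid\mathrm{BCK}^+$.*

Thus the theorem of [BGJLW26] extends to all nine coordinates with a super-linear bound, and no method can extend it with a bound $n^{1+\varepsilon}$. Each half of Theorem 1 is a case of a more general result.

**Theorem 2.** *Let $P\subseteq\{0,1\}^r$, and suppose that $t_1-t_2+t_3-t_4+t_5\in\{0,1\}^r\setminus P$ for some $t_1,\dots,t_5\in P$. Then $\mathrm{NRD}(P,n)=\Omega(n\log^{1/150}n)$.*

For the upper bound, let $\chi:D^r\to(\mathbb R^D)^r$ replace each symbol by its indicator vector. For $Q\subseteq D^r$ put
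$$\Lambda(Q)=\operatorname{span}\{\chi(x)-\chi(y):x,y\in Q\}.$$
The *support* of a vector in $(\mathbb R^D)^r$ is the set of indices $i\in[r]$ of its nonzero blocks.

**Theorem 3.** *Let $\emptyset\ne P\subsetneq Q\subseteq D^r$ with $r\geq 2$, and let $d\ge1$. Assume that*

1. *the supports of any $d$ nonzero vectors of $\Lambda(Q)$ have a common element, and*
2. *for each $q\in Q\setminus P$, some real polynomial of degree at most $d$ vanishes on $\chi(P)$ but not at $\chi(q)$.*

*Then $\mathrm{NRD}(P\mid Q,n)\le n\exp(O((\log n)^{1-1/r}\log\log n))$.*

**Lower bounds from orientations.** We start with a graph in which every edge lies in many triangles, and let each triangle select one of its edges. A variable is an edge together with such a selection, and a constraint lets one triangle run through its three choices. The selection serves as a memory. Three bits of this memory suffice to realize the linear relation among the six tuples of $\mathrm{BCK}^+$ while using $000$ only once.

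**Upper bounds from local decompositions.** Witnesses of non-redundancy give solutions of a real linear system. We show that on an $m^{-o(1)}$ fraction of the $m$ constraints, all solutions are sums of local pieces. Each piece uses a set $K$ of coordinates, lives on one part of a partition indexed by $K$, and comes from a space of dimension $m^{o(1)}$. Condition 1 then leaves only $n^{1+o(1)}$ nonzero products of pieces.

**Comparison to earlier work.** Bounding NRD by products of linear solutions is the approach of [BG25, BCG+26], which builds on the polynomial method of [CJP20]. Those works multiply dimension bounds for the whole solution space, whereas we multiply local ones.

Our proof also borrows several other ideas. The passage from small-set expansion to few large eigenvalues follows [ABS15]. The operators $A_K$ below are modeled on Efron–Stein decompositions for high-dimensional expanders [BHKL22, GLL22] and on Garland's method [Gar73]. The reweighting step plays the role of scaling in [For02, DSW14]. Obtaining structure from an entropy optimizer is in the spirit of [GGMT25].

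### 1.2 Outline

Section 2 fixes notation. Section 3 proves the lower bound for $\mathrm{BCK}$. Section 4 proves the decomposition theorem and Theorem 3. Section 5 deduces Theorems 1 and 2, and Section 6 lists what remains open.

## 2 Preliminaries

An *instance* is a pair $(V,E)$ with $E\subseteq V^r$. Let $P\subsetneq Q\subseteq D^r$. A *witness* for $e\in E$ is a map $\psi_e:V\to D$ with $\psi_e(e)\in Q\setminus P$ and $\psi_e(e')\in P$ for all other $e'\in E$. The instance is non-redundant for $P\mid Q$ if every constraint has a witness.

We write $\mathrm{NRD}(P\mid Q,n)$ for the largest $|E|$ in such an instance with $|V|=n$, and $\mathrm{NRD}(P,n)=\mathrm{NRD}(P\mid D^r,n)$. We use the triangle inequality of [BG25, Proposition 7.3]:
$$\mathrm{NRD}(P\mid Q,n)\le\mathrm{NRD}(P,n)\le\mathrm{NRD}(P\mid Q,n)+\mathrm{NRD}(Q,n).\tag{1}$$
We also use that $\mathrm{BCK}^+$ and $\mathrm{BoolBCK}^+$ have NRD $O(n)$ [CJP20, BG25].

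Logarithms are natural. Implied constants may depend on the predicates.

## 3 NRD Lower Bounds from Orientations

**Theorem 4.** $\mathrm{NRD}(\mathrm{BCK}\mid\mathrm{BCK}^+,n)=\Omega(n\log^{1/150}n)$.

### 3.1 The instance

Consider a directed graph on $X_1\sqcup X_2\sqcup X_3$ whose arcs go from $X_i$ to $X_{i+1}$, with indices modulo 3. A triangle $t$ has arcs $t_1,t_2,t_3$, where $t_i$ leaves $X_i$.

We read the label $0$ on an arc as "owned by its head", $1$ as "owned by its tail", and $2$ as "unowned". The labels of a triangle then form a tuple of $\mathrm{BCK}$ in exactly three cases:

- no arc is owned;
- the two arcs at one vertex are owned by that vertex, and the third is unowned;
- every arc is owned by its tail.

Call a triangle $\tau$ *good* if there is no sequence of at most 16 further distinct vertices in which each has at least two neighbors among $\tau$ and the earlier terms, and the last has at least three.

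**Lemma 5.** *For large $N$ there is such a graph with $|X_i|=N$ in which the number of good triangles is positive and at least $N^{1/50}/12$ times the number of arcs.*

*Proof.* Include each arc independently with probability $p=N^{-49/100}$, so that $Np^2=N^{1/50}$. Conditioned on the presence of $\tau$, the expected number of forbidden sequences is $O((Np^2)^{16}p)=o(1)$. So the expected number of good triangles is at least $N^3p^3/2$, while the expected number of arcs is $3N^2p$. Hence the number of good triangles minus $Np^2/12$ times the number of arcs has positive expectation. ∎

Fix this graph, and let $\mathcal K$ be its set of good triangles. An *orientation* $o$ selects one arc of each triangle in $\mathcal K$.

The variables of our instance are the pairs $(a,o)$, where $a$ is an arc and $o$ is an orientation. There is one constraint for each $t\in\mathcal K$ and each orientation of $\mathcal K\setminus\{t\}$. Its scope is
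$$\big((t_1,o^1),(t_2,o^2),(t_3,o^3)\big),$$
where $o^i$ extends the given orientation by letting $t$ select $t_i$. The ratio of constraints to variables is at least $N^{1/50}/36$.

### 3.2 A tree of dominoes

Fix a constraint, given by $\tau\in\mathcal K$ and an orientation of the other triangles. Call the arc selected by $t\ne\tau$ in this orientation the *home* of $t$. We build a witness for this constraint.

Define $c:\{0,1\}^3\to\mathrm{BCK}^+$ as follows.

| $T$ | 000 | 100 | 010 | 110 | 001 | 101 | 111 | 011 |
|---|---|---|---|---|---|---|---|---|
| $c(T)$ | 000 | 012 | 201 | 111 | 120 | 120 | 120 | 222 |

A *domino* is an edge of the cube $\{0,1\}^3$ with a label $0$ or $1$. Its *direction* is the coordinate in which its ends differ. A set of disjoint dominoes defines a function $\{0,1\}^3\to\{0,1,2\}$, equal to $2$ at uncovered points. Each coordinate of $c$ has this form:

- $c_1$ has $\{000,100\}$ labeled $0$, and $\{001,101\}$, $\{110,111\}$ labeled $1$;
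- $c_2$ has $\{000,010\}$ labeled $0$, and $\{100,110\}$ labeled $1$;
- $c_3$ has $\{000,001\}$, $\{101,111\}$ labeled $0$, and $\{010,110\}$ labeled $1$.

We grow a tree whose *nodes* are arcs. Each node $\nu$ carries disjoint dominoes, which define a function $f_\nu$. The initial nodes are $\tau_1,\tau_2,\tau_3$, with $f_{\tau_i}=c_i$.

To *expand* a node $x\to y$, take each triangle $xyz\in\mathcal K$ whose home is $x\to y$, and create the nodes $y\to z$ and $z\to x$. Each domino is passed on by one of two moves.

- *Pivot:* pass it to the new arc at its owner, keeping the owner.
- *Split,* allowed only if the tail $x$ owns it: pass a copy to both new arcs, owned by their tails.

Whichever moves are used, the three functions on $xyz$ give a tuple of $\mathrm{BCK}$ at every $T$. We use the following rules.

1. A node with no domino is not expanded.
2. Suppose a node has at least two dominoes. If all are tail-owned, pivot one and split the rest. Otherwise pivot all of them.
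3. If a node has one domino, split it if allowed, and otherwise pivot it. The resulting nodes are not subject to these rules.

Nodes expanded by rules 2 and 3 are called *inner*. Under rule 2, a head-owned set becomes tail-owned, a tail-owned set shrinks or becomes mixed, and a mixed set is divided between the two new arcs. So the number of dominoes on a branch drops within three steps. Every branch therefore has at most seven expansions.

Let $xyz$ be a triangle used by rule 3. The node $y\to z$ carries the domino, owned by $y$, and we call it a *hinge*. The node $z\to x$ carries either nothing or the domino, owned by $z$.

A triangle $yzw\in\mathcal K$ whose home is $y\to z$ or $z\to w$ is called a *gate*. For each gate we create one last node $w\to y$ below the hinge, carrying the domino, owned by $w$. The vertex $z$ and these vertices $w$ are *centers*. The *class* of these centers and gates is the direction of the domino.

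Nodes that carry a domino but are not inner are called *outer*. The triangle $\tau$, the triangles used in expansions, and the gates are the *tree triangles*.

**Lemma 6.** *Every tree triangle other than $\tau$ introduces a new vertex, whose only neighbors among the previously used vertices are the other two vertices of that triangle.*

*Proof.* Consider the first failure, at a triangle $t$ attached to a node $\nu$. Up to this point, every triangle on the used vertices is a tree triangle, as one sees from its most recent vertex. The triangle that created $\nu$ is not eligible to be attached to $\nu$, so $t$ has not been added before. Hence its third vertex is new.

Suppose this vertex has a further used neighbor $u$. List the vertices introduced on the branches to $\nu$ and to $u$, in order of creation, and then the new vertex. This sequence has length at most $7+8+1$, contradicting the goodness of $\tau$. ∎

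It follows that every triangle on the used vertices is a tree triangle. Moreover, inner nodes contain no center, each outer node contains exactly one, and adjacent centers have the same class.

Give a non-tree triangle of $\mathcal K$ class $s$ if it contains a center of class $s$ and no hinge. Call the remaining non-tree triangles *frozen*. We need two facts.

**(a)** *A non-tree triangle with a class contains no inner node.* Otherwise all three of its vertices would be used.

**(b)** *The home of a frozen triangle is not an inner node and contains no center.* A triangle whose home is inner is a tree triangle. A frozen triangle that contains a center contains a hinge $y\to z$. Since it is not a gate, its home is $w\to y$. Here $w$ is unused and $y$ is not a center.

### 3.3 The witness

For an orientation $o$, define $T(o)\in\{0,1\}^3$ by letting $T_s(o)=1$ if and only if some triangle of class $s$, possibly a gate, does not select its home.

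A gate $yzw$ is *at rest* if it selects $y\to z$ or $z\to w$. Any other tree triangle except $\tau$ is at rest if it selects its home. The triangle $\tau$ is never at rest.

Say that $o$ *points to* a node $\nu$ if the following all hold:

- every frozen triangle selects its home;
- every triangle on the branch from $\tau$ to $\nu$ selects the node through which the branch leaves it;
- every other tree triangle is at rest.

An orientation points to at most one node.

Set $\psi(a,o)=2$, unless $o$ points to a node $\nu$ with $f_\nu(T(o))\ne2$. In that case put $\psi(\nu,o)=f_\nu(T(o))$. If $\nu$ is outer, also let $\psi(\cdot,o)$ declare every other arc at its center to be owned by that center. All remaining arcs get the label $2$.

**Lemma 7.** *The assignment $\psi$ gives $000$ to the chosen constraint, and a tuple of $\mathrm{BCK}$ to every other constraint.*

*Proof.* Consider a constraint with triangle $t$ and orientations $o^1,o^2,o^3$.

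*Case 1: $t$ is frozen.* Only the orientation in which $t$ selects its home can point to a node. By (b), the labels are $222$.

*Case 2: $t$ is a non-tree triangle of class $s$.* The three orientations point to the same node $\nu$, or to none, and the values $T(o^i)$ differ only in coordinate $s$. By (a), the labels are $222$ unless $\nu$ is outer and its center $u$ lies in $t$.

In that event the domino of $\nu$ has direction $s$, so $f_\nu(T(o^i))$ does not depend on $i$. Since $t$ contains no hinge, either no arc is owned, or exactly the two arcs at $u$ are owned, both by $u$.

*Case 3: $t$ is a tree triangle, and selecting a node created by $t$ makes the orientation point to that node.* This condition does not depend on which such node is selected. If $t\neq\tau$, it also means that with $t$ at rest the orientation points to the node to which $t$ is attached.

If $t=\tau$, the labels are $c(T(o^1))$. They lie in $\mathrm{BCK}$ unless $T(o^1)=000$. That happens exactly when all other triangles select their homes, that is, for the chosen constraint.

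If $t$ comes from an expansion, then $T(o^i)$ is constant, and the labels are valid by the definition of the moves.

If $t$ is a gate, then $T(o^i)$ varies only in the direction of the domino, and the labels are $111$ or $222$.

*Case 4: $t$ is any other tree triangle.* If $t$ selects a node $a$ that it created, the orientation can point only to a node strictly below $a$. Then $a$ is inner or a hinge, and it does not contain the center of that node, if there is one. So $a$ gets the label $2$.

If $t$ is at rest, the orientation can point only to a node $\nu$ whose branch avoids $t$, and $\nu$ is not the node to which $t$ is attached. If $t$ is not a gate, its home is inner and so gets the label $2$.

If $t$ is a gate $yzw$ below $xyz$, its two rest arcs get the label $2$ unless $\nu$ is $z\to x$. In that event $f_\nu$ does not depend on the coordinate changed by $t$. So the two rest arcs are both unowned or both owned by $z$. ∎

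*Proof of Theorem 4.* By Lemma 7 the instance is non-redundant. It has at most $3N^2\cdot 3^{N^3}$ variables, which is at most $n$ when $N=\lfloor(\log n)^{1/3}/2\rfloor$ and $n$ is large. Take disjoint copies covering at least half of the $n$ variables, and extend each witness by $2$ on the other copies. This gives at least $nN^{1/50}/72$ constraints. ∎

## 4 NRD Upper Bounds from Local Decompositions

Fix $r\ge2$ and a subspace $\Lambda\subseteq(\mathbb R^D)^r$. A *solution* on $E\subseteq V^r$ is a function $z:E\to\Lambda$ whose $i$th block $z_i(e)$ depends only on the vertex $e_i$, for each $i$. Throughout, $K$ denotes a nonempty subset of $[r]$.

**Theorem 8.** *Let $E\subseteq V^r$ have large size $m$. For some $\Delta=\exp(O((\log m)^{1-1/r}\log\log m))$, there are a set $E'\subseteq E$ with $|E'|\ge m/\Delta$, partitions $\mathcal P_K$ of $E'$, and vector spaces $L_{K,R}$ for $R\in\mathcal P_K$, such that:*

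1. *if $e,e'\in E'$ satisfy $e_i=e'_i$ for some $i\in K$, then they lie in the same part of $\mathcal P_K$;*
2. *$L_{K,R}$ has dimension at most $\Delta$, and consists of solutions on $E'$ that vanish outside $R$ and in all blocks outside $K$;*
3. *every solution on $E'$ lies in $\sum_{K,R}L_{K,R}$.*

We first explain how this bounds non-redundancy.

*Proof of Theorem 3.* Apply Theorem 8 to a non-redundant instance with $\Lambda=\Lambda(Q)$, and fix $p_0\in P$. For $e\in E'$, the function $z^e(e')=\chi(\psi_e(e'))-\chi(p_0)$ is a solution. By condition 2, the indicator function of $e$ is a polynomial in $z^e$ of degree at most $d$. This polynomial has no constant term, because $p_0\in P$.

Choose a basis of every $L_{K,R}$. Then $\mathbb R^{E'}$ is spanned by products of $j$ coordinate functions of basis vectors, with $1\le j\le d$. Say the vectors come from $L_{K_1,R_1},\dots,L_{K_j,R_j}$.

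If such a product is nonzero at $e$, then condition 1 gives an index $i\in K_1\cap\dots\cap K_j$. The parts $R_1,\dots,R_j$ are then determined by $K_1,\dots,K_j$, the index $i$ and the vertex $e_i$. So only $O(n\Delta^d)$ products are nonzero, and $m\le O(n\Delta^{d+1})$. Finally, $\log m\le r\log n$. ∎

The rest of the section proves Theorem 8. Put
$$\gamma=(\log m)^{-1/r}\log\log m,$$
and assume that $m$ is large enough that $\gamma\le2^{-r}$.

### 4.1 A measure with expanding components

The *$K$-components* of a set $S\subseteq E$ are the connected components obtained by joining $e,e'\in S$ whenever $e_i=e_i'$ for some $i\in K$. For a probability distribution $\nu$ on $S$, let $\nu_K$ be the induced distribution on $K$-components. With $H$ denoting entropy, put
$$\Psi_S(\nu)=H(\nu)+\gamma\sum_KH(\nu_K).$$

Choose $(S,\mu)$ maximizing $\Psi_S(\mu)$, and call the maximum $\Psi$. Shrinking $S$ only refines the components, so we may assume $S=\operatorname{supp}\mu$. From now on, components are taken in $S$. We write $R_K(e)$ for the $K$-component of $e$, and $\mu_R$ for $\mu$ conditioned on $R$.

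**Lemma 9.** *For every $e\in S$ we have $m^{-2}\le\mu(e)\le m^{-1+2^r\gamma}$. Moreover, let $I,J$ be nonempty with $I\cup J=K$, and let $R$ be a $K$-component. If $A\subseteq R$ is a union of $I$-components and $B\subseteq R$ is a union of $J$-components, then*
$$\mu_R(A\cap B)\le\mu_R(A\cup B)^{1+\gamma/2}.$$

*Proof.* The Lagrange condition at $\mu$ says that the left side of
$$-\log\mu(e)-\gamma\sum_K\log\mu(R_K(e))=\Psi\tag{2}$$
is constant on $S$. Averaging identifies the constant as $\Psi$. The bounds on $\mu(e)$ follow from $\log m\le\Psi\le2\log m$ and $\mu(e)\le\mu(R_K(e))\le1$.

By (2) and data processing, every distribution $\nu$ on $S$ satisfies
$$\Psi_S(\nu)=\Psi-\mathrm{KL}(\nu\|\mu)-\gamma\sum_{K'}\mathrm{KL}(\nu_{K'}\|\mu_{K'})\ge\Psi-2\,\mathrm{KL}(\nu\|\mu).$$

Let $a=\mu_R(A\cap B)$ and $b=\mu_R(A\cup B)$, and assume $a>0$. Obtain $\nu$ from $\mu$ by moving all the mass of $A\cup B$ proportionally onto $A\cap B$. Then $\mathrm{KL}(\nu\|\mu)=\mu(R)\,b\log(b/a)$.

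In $S'=\operatorname{supp}\nu$, the set $A\cap B$ is a union of $K$-components. Hence
$$\Psi\ge\Psi_{S'}(\nu)\ge\Psi_S(\nu)+\gamma\mu(R)\,b\log(1/b).$$
So $\gamma\log(1/b)\le2\log(b/a)$, which is the claim. ∎

Let $M_I$ be the conditional expectation onto $I$-components in $L^2(\mu)$. We write $\operatorname{tr}_R$ for the trace of an operator restricted to $R$.

**Lemma 10.** *There are $L=O(\gamma^{-2})$ and a positive integer $t=O(\gamma^{-1}\log\log m)$ such that $\operatorname{tr}_R\big((M_IM_J)^t\big)\le L^t$ for all nonempty $I,J$ and every $(I\cup J)$-component $R$.*

*Proof.* We work with the measure $\mu_R$. Put $g=\gamma/2$ and $p=(2+g)/(1+g)$, so that $2-p\ge\gamma/3$. Suppose the two sets in Lemma 9 have measures $\alpha\le\beta$. Their intersection has measure at most
$$\min\{\alpha,(2\beta)^{1+g}\}\le2(\alpha\beta)^{1/p}.$$
For $s>p$, Markov's inequality gives
$$\int_0^\infty\mu_R(|f|>u)^{1/p}\,du\le\frac{s}{s-p}\|f\|_s.$$

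Take $s=(2+p)/2$, and integrate over the level sets of $|M_Ih|$ and $|M_Jf|$. This yields
$$|\langle M_Ih,M_Jf\rangle|\le L_0\|h\|_s\|f\|_2,\qquad L_0=144\gamma^{-2}.$$
The exponent dual to $s$ is at least $2\theta$, where $\theta=1+\gamma/12$. So $G=M_IM_J$ satisfies $\|Gf\|_{2\theta}\le L_0\|f\|_2$.

For $u\ge2$, Jensen's inequality gives $|Gf|^{u/2}\le G(|f|^{u/2})$. Therefore $\|Gf\|_{\theta u}\le L_0\|f\|_u$.

Let $t_0$ be the least integer with $\theta^{t_0}\ge\log m$. All atoms have mass at least $m^{-2}$, so $\|G^{t_0}f\|_\infty\le3L_0^{t_0}\|f\|_2$. The Hilbert–Schmidt norm of $G^{t_0}$ is thus at most $3L_0^{t_0}$, and $\operatorname{tr}_R G^{2t_0}\le9L_0^{2t_0}$. Take $t=2t_0$ and $L=3L_0$. ∎

### 4.2 Flattening by weights

Let $W=\Lambda^\perp$, which has dimension at most $w=r|D|$. Let $\sigma_i:\mathbb R^D\to W$ be the orthogonal projection of the $i$th block. Thus $z\in\Lambda$ if and only if $\sum_i\sigma_iz_i=0$.

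Given weights $\omega\in[0,1]^S$, consider the following subspaces of $\ell^2(S;W)$, with the counting inner product:
$$U_i=\{e\mapsto\sqrt{\omega(e)}\,\sigma_iu(e_i)\;:\;u:V\to\mathbb R^D\},\qquad U_K=\sum_{i\in K}U_i.$$
Let $\Pi_K$ be the orthogonal projection onto $U_K$, with $\Pi_\emptyset=0$. Define
$$A_K=\sum_{I\subseteq K}(-1)^{|K\setminus I|}\Pi_I,\qquad\text{so that}\qquad\Pi_K=\sum_{J\subseteq K}A_J,$$
where $A_\emptyset=0$. The operator $A_K$ is self-adjoint, has norm at most $2^r$, and is block diagonal over the $K$-components.

Put $\eta_j=2^{(7r+3)(j-r)}$. Obtain $F_K$ from $A_K$ by applying $x\mapsto\operatorname{sign}(x)\max\{|x|-\eta_{|K|},0\}$ to the eigenvalues. Then $\|A_K-F_K\|\le\eta_{|K|}$.

Let $\ell_K(e)$ be the trace of the $(e,e)$ block of $|F_K|$. The $(e,e')$ block of $F_K$ has norm at most $\sqrt{\ell_K(e)\ell_K(e')}$.

Call $F_K$ *$\kappa$-flat* if $\ell_K(e)\le\kappa\,\mu(e)/\mu(R_K(e))$ for all $e$. In the orthonormal basis of point masses, the entries of $M_K$ within a component $R$ are $\sqrt{\mu(e)\mu(e')}/\mu(R)$. So $\kappa$-flatness implies
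$$\|F_K(e,e')\|\le\kappa M_K(e,e').\tag{3}$$

The next lemma finds weights for which a small trace implies flatness.

**Lemma 11.** *Let $\lambda=2^{r+1}\log(1+2^rwm)$. There is $\omega\in[0,1]^S$ with $\mu(\operatorname{supp}\omega)\ge1/2$ such that, for all $K$ and $e$, with $R=R_K(e)$,*
$$\ell_K(e)\le\lambda\,\big(1+\operatorname{tr}_R|F_K|\big)\,\frac{\mu(e)}{\mu(R)}.$$

*Proof.* For strictly positive $\omega$, define
$$\pi_e(\omega)=\sum_K\frac{\mu(R_K(e))}{\mu(e)}\cdot\frac{\ell_K(e)}{1+\sum_{e'\in R_K(e)}\ell_K(e')\min\{1,\omega(e')/\omega(e)\}}.$$
This is continuous in $\omega$, since the spaces $U_K$ have constant dimension.

Order a $K$-component $R$ by decreasing weight. Each denominator is at least one plus the corresponding partial sum of $\ell_K$. So the second factors sum over $R$ to at most $\log(1+\operatorname{tr}_R|F_K|)\le\log(1+2^rwm)$. Therefore
$$\sum_e\mu(e)\pi_e(\omega)\le\lambda/2.$$

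For $0<\delta<1$, map $[\delta,1]^S$ to itself by replacing each $\omega(e)$ with the point of $[\delta,1]$ nearest to $\omega(e)+\lambda-\pi_e(\omega)$. Brouwer's theorem gives a fixed point $\omega^\delta$. At this point, $\pi_e\le\lambda$ whenever $\omega^\delta(e)>\delta$, and $\pi_e\ge\lambda$ whenever $\omega^\delta(e)<1$. By Markov's inequality, $\omega^\delta$ equals $1$ on a set of measure at least $1/2$.

Let $\delta\to0$ along a sequence on which $\omega^\delta$ converges to some $\omega$ and all the spaces $U_K(\omega^\delta)$ converge. Put $E'=\operatorname{supp}\omega$. Then $\mu(E')\ge1/2$.

The limit of $U_K(\omega^\delta)$ contains $U_K(\omega)$, which is supported on $E'$. It also contains a subsequential limit of the subspaces of $U_K(\omega^\delta)$ that vanish on $E'$. By rank–nullity, the dimensions of these two spaces add up to $\dim U_K(\omega^\delta)$. So the limiting projection is block diagonal for the split $E'\sqcup(S\setminus E')$, and it agrees with $\Pi_K(\omega)$ on $E'$.

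Consequently, for $e\in E'$, the value $\ell_K(e)$ converges to its value at $\omega$. In the denominator for such an $e$, the terms with $e'\notin E'$ tend to zero. Passing to the limit in $\pi_e\le\lambda$ proves the inequality on $E'$. Outside $E'$ we have $\ell_K(e)=0$. ∎

Fix this $\omega$, and let $E'=\operatorname{supp}\omega$.

### 4.3 Few new solutions at each level

For a $K$-component $R$ and $I\subseteq K$, let $Z_I(R)$ be the space of solutions on $E'$ that vanish outside $R$ and in all blocks outside $I$.

**Lemma 12.** *Let $|K|\ge2$, and suppose that $F_I$ is $\kappa$-flat for every nonempty $I\subsetneq K$. Put $\eta=\eta_{|K|-1}$ and $k=8^rw(\kappa^4L/\eta^2)^t$. Then every $K$-component $R$ satisfies*
$$\operatorname{tr}_R|F_K|\le2^{r+1}k\qquad\text{and}\qquad\dim\Big(Z_K(R)\Big/\sum_{I\subsetneq K}Z_I(R)\Big)\le k.$$

*Proof.* Restrict all spaces and operators to $R$.

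*Step 1: products that involve all of $K$ are small.* Let $J',J\subsetneq K$ satisfy $J'\cup J=K$. Expand the trace over closed walks, and apply (3) and Lemma 10:
$$\operatorname{tr}\big((F_{J'}F_JF_JF_{J'})^t\big)\le w\kappa^{4t}\operatorname{tr}_R\big((M_{J'}M_J)^t\big)\le w(\kappa^4L)^t.$$
So $F_{J'}F_J$ has at most $k/8^r$ singular values above $\eta$. Also $\|A_{J'}A_J-F_{J'}F_J\|\le2^{r+1}\eta$. Hence $A_{J'}A_J$ has norm at most $2^{r+2}\eta$ on a subspace of codimension at most $k/8^r$.

*Step 2: gluing compatible families.* Let $\mathcal C$ be the space of families $f=(f_I)_{I\subsetneq K}$ with $f_\emptyset=0$, $f_I\in U_I$, and $\Pi_If_J=f_I$ whenever $I\subseteq J$. Give it the norm $\|f\|^2=\sum_I\|f_I\|^2$. Define
$$\rho:U_K\to\mathcal C,\quad\rho g=(\Pi_Ig)_I,\qquad\qquad\Gamma:\mathcal C\to U_K,\quad\Gamma f=\sum_{J\subsetneq K}A_Jf_J.$$
The map $\rho$ is injective, because $|K|\geq2$ and the spaces $U_i$ span $U_K$. We also have $\|\rho\|\le2^r$, $\|\Gamma\|\le4^r$, and $\Gamma\rho=\mathrm{id}-A_K$.

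We claim that $\rho\Gamma=\mathrm{id}+Y$, where
$$(Yf)_I=\sum_{\substack{J'\subseteq I,\ J\subsetneq K\\ J'\cup J=K}}A_{J'}A_Jf_J.\tag{4}$$
To see this, fix $I$ and expand
$$\Pi_I\Gamma f=\sum_{J'\subseteq I}\sum_{J\subsetneq K}A_{J'}A_Jf_J.$$
Let $g_B$ be the sum of the terms with $J'\cup J=B$. For $J\subseteq B\subsetneq K$, compatibility gives $A_Jf_J=A_Jf_B$. Hence, for $B\subsetneq K$,
$$\sum_{B'\subseteq B}g_{B'}=\Pi_{I\cap B}\Pi_Bf_B=f_{I\cap B}=\sum_{B'\subseteq I\cap B}A_{B'}f_{B'}.$$
By Möbius inversion, $g_B=A_Bf_B$ if $B\subseteq I$, and $g_B=0$ for the other proper subsets $B$. These terms sum to $f_I$. The remaining term $g_K$ is (4), which proves the claim.

*Step 3: the trace bound.* The operator $Y$ has at most $8^r$ terms in total. By Step 1, there is a subspace $\mathcal C_0\subseteq\mathcal C$ of codimension at most $k$ on which
$$\|Yf\|\le2^{4r+2}\eta\|f\|\le\|f\|/2.$$
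So $\Gamma$ is injective on $\mathcal C_0$. Since $\rho$ is injective as well,
$$0\le\dim\mathcal C-\dim U_K\le k.\tag{5}$$
It follows that $\Gamma\mathcal C_0$ has codimension at most $k$ in $U_K$. Every $h=\Gamma f$ with $f\in\mathcal C_0$ satisfies $\|h\|\le4^r\|f\|\le2\cdot4^r\|\rho h\|$.

Next, $\rho A_K=\rho-\rho\Gamma\rho=-Y\rho$ on $U_K$. The vectors $g\in U_K$ with $\rho g\in\mathcal C_0$ and $A_Kg\in\Gamma\mathcal C_0$ form a subspace of codimension at most $2k$. On this subspace,
$$\|A_Kg\|\le2\cdot4^r\|Y\rho g\|\le2^{7r+3}\eta\|g\|=\eta_{|K|}\|g\|.$$
Since $A_K$ vanishes on $U_K^\perp$, the operator $F_K$ has rank at most $2k$. This gives the trace bound.

*Step 4: the dimension bound.* For $I\subseteq K$, let $N_I\subseteq\bigoplus_{i\in K}U_i$ consist of the tuples $(v_i)$ that vanish outside $I$ and satisfy $\sum_iv_i=0$.

The map $z\mapsto(\sqrt\omega\,\sigma_iz_i)_{i\in K}$ sends each $Z_I(R)$ onto $N_I$. Its kernel on $Z_K(R)$ is $\sum_iZ_{\{i\}}(R)$. So the quotient in the lemma is isomorphic to $N_K/\sum_{I\subsetneq K}N_I$.

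A tuple $(v_i)$ is orthogonal to $N_I$ exactly when some $f_I\in U_I$ satisfies $\Pi_if_I=v_i$ for all $i\in I$. Such an $f_I$ is unique, and uniqueness makes these vectors compatible. Therefore
$$\Big(\sum_{I\subsetneq K}N_I\Big)^\perp\cong\mathcal C\qquad\text{and}\qquad N_K^\perp\cong U_K.$$
The quotient thus has dimension $\dim\mathcal C-\dim U_K$, and (5) finishes the proof. ∎

*Proof of Theorem 8.* If $K=\{i\}$, then $A_K=\Pi_i$ has rank at most $|D|$ on each component. By Lemma 11, $F_K$ is $\kappa_1$-flat with $\kappa_1=\lambda(1+|D|)$. Also $\dim Z_K(R)\le|D|$.

Apply Lemmas 12 and 11 alternately. They show that $F_K$ is $\kappa_j$-flat whenever $|K|\le j$, where $\log\kappa_j=O(t\log\kappa_{j-1})$. Here we use that $\log L$ and $\log\lambda$ are both $O(\log\log m)$.

Since $t=O((\log m)^{1/r})$, every value of $k$ that occurs satisfies
$$\log k=O(t^{r-1}\log\log m)=O((\log m)^{1-1/r}\log\log m).$$
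By Lemmas 9 and 11, $|E'|\ge m^{1-2^r\gamma}/2$, which is at least $m/\Delta$ for a suitable implied constant.

Let $\mathcal P_K$ consist of the nonempty intersections of $K$-components $R$ with $E'$. Assign to $R\cap E'$ a complement of $\sum_{I\subsetneq K}Z_I(R)$ in $Z_K(R)$. A solution that uses only the blocks in $I$ splits over the $I$-components. So induction on $|K|$ shows that these spaces span all solutions. ∎

## 5 Applications

### 5.1 Boolean lower bounds

*Proof of Theorem 2.* Let $q=t_1-t_2+t_3-t_4+t_5$. Map $000,111,222$ to $q,t_2,t_4$, and map $012,120,201$ to $t_1,t_3,t_5$.

In each coordinate $j\in[r]$, the two image triples contain equally many ones. So either coordinate $j$ is constant, or it singles out one tuple from each triple. Any two tuples of $\mathrm{BCK}^+$ from different triples share a symbol in some position, and no other tuple has that symbol there. Hence coordinate $j$ of our map has the form $x\mapsto g_j(x_{i_j})$ for some position $i_j$ and function $g_j$.

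Take the instance of Theorem 4. Replace each constraint $e$ by $((e_{i_j},j))_{j\in[r]}$, and each witness $\psi$ by $(v,j)\mapsto g_j(\psi(v))$. The new witnesses show that the new constraints are distinct and non-redundant for $P\mid P\cup\{q\}$. The number of variables grows by a factor of $r$. ∎

### 5.2 The predicates BCK and BoolBCK

*Proof of Theorem 1.* By (1) and the linear bounds for $\mathrm{BCK}^+$ and $\mathrm{BoolBCK}^+$, it suffices to treat the conditional predicates.

The lower bound for $\mathrm{BCK}$ is Theorem 4. The identity matrix is the sum of the three odd permutation matrices minus the two other even ones. So the proof of Theorem 2 gives the lower bound for $\mathrm{BoolBCK}$.

For the upper bounds we verify the hypotheses of Theorem 3 with $d=2$.

*The case $\mathrm{BoolBCK}$.* A vector of $\Lambda(\mathrm{BoolBCK}^+)$ is determined by a $3\times3$ matrix with zero row and column sums, and the two have the same support. View the cells as edges of $K_{3,3}$. A nonempty support has no vertex of degree one, so it contains a cycle.

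Two edge-disjoint cycles in a cubic graph are vertex-disjoint. In a bipartite graph they would need at least eight vertices. Hence any two nonempty supports intersect. Finally, $x_{11}x_{22}$ vanishes at every permutation matrix except the identity.

*The case $\mathrm{BCK}$.* Suppose that $\sum_x a_x\chi(x)$, summed over $x\in\mathrm{BCK}^+$, vanishes in two blocks. Agreement in those two positions arranges the six tuples in a 6-cycle, along which the coefficients alternate in sign. So $a_x$ takes one value on $000,111,222$ and its negative on the other three tuples. The third block then vanishes too.

Nonzero vectors of $\Lambda(\mathrm{BCK}^+)$ therefore use at least two of the three blocks, and any two such supports intersect. The product of the indicators of $x_1=0$ and $x_2=0$ singles out $000$. ∎

### 5.3 Predicates without Mal'tsev embeddings

The predicate $\mathrm{BoolBCK}$ is unbalanced, so Theorem 1 refutes the near-linear form of the proposed characterization by Mal'tsev embeddings. The canonical non-Boolean example of [BGJLW26, Appendix C],
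$$\mathrm{Cat}_5=\{01012,11111,12201,22222,20120\},$$
refutes it as well.

**Corollary 13.** $\mathrm{NRD}(\mathrm{Cat}_5,n)\le n\exp(O((\log n)^{2/3}\log\log n))$.

*Proof.* The predicate $\mathrm{Cat}_5^+=\mathrm{Cat}_5\cup\{00000\}$ has linear NRD [BGJLW26, Appendix C]. Projection to the last three coordinates turns a non-redundant instance of $\mathrm{Cat}_5\mid\mathrm{Cat}_5^+$ into one of $\mathrm{BCK}\mid\mathrm{BCK}^+$ of the same size. Apply (1) and Theorem 1. ∎

## 6 Conclusion and Open Questions

Both $\mathrm{BCK}$ and $\mathrm{BoolBCK}$ have non-redundancy exponent exactly $1$, and neither has linear non-redundancy. Classifying linear NRD and classifying near-linear NRD are thus different problems.

We have not determined the exact order of growth. We made no attempt to optimize the constant $1/150$, and we do not know whether the upper bounds can be lowered to $n\log^{O(1)}n$.

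It also remains open whether every unbalanced Boolean predicate has NRD $\omega(n)$. By Theorem 2, a counterexample would have to be closed under five-term alternating sums. The corresponding lower bound for $\mathrm{Cat}_5$ is open too.

## References

- **[ABS15]** S. Arora, B. Barak, D. Steurer. Subexponential algorithms for unique games and related problems. *J. ACM*, 2015.
- **[BCG+26]** J. Brakensiek, D. Conlon, V. Guruswami, X. He, J. Nie, M. Sankar, H.-H. H. Yu. Upper bounds for CSP non-redundancy via locally decodable codes. arXiv:2610.38664.
- **[BCK20]** C. Bessiere, C. Carbonnel, G. Katsirelos. Chain length and CSPs learnable with few queries. *AAAI*, 2020.
- **[BG25]** J. Brakensiek, V. Guruswami. Redundancy is all you need. *STOC*, 2025. arXiv:2411.03451.
- **[BGJLW25]** J. Brakensiek, V. Guruswami, B. M. P. Jansen, V. Lagerkvist, M. Wahlström. The richness of CSP non-redundancy. arXiv:2507.07942.
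- **[BGJLW26]** J. Brakensiek, V. Guruswami, B. M. P. Jansen, V. Lagerkvist, M. Wahlström. Super-linear lower bounds for CSP non-redundancy via shrinking instances. arXiv:2605.19055.
- **[BGP26]** J. Brakensiek, V. Guruswami, A. Putterman. The reach of Abelian covers in hypergraphs. arXiv:2609.36761.
- **[BHKL22]** M. Bafna, M. Hopkins, T. Kaufman, S. Lovett. Hypercontractivity on high dimensional expanders. *STOC*, 2022.
- **[CJP20]** H. Chen, B. M. P. Jansen, A. Pieterse. Best-case and worst-case sparsifiability of Boolean CSPs. *Algorithmica*, 2020.
- **[DSW14]** Z. Dvir, S. Saraf, A. Wigderson. Improved rank bounds for design matrices and a new proof of Kelly's theorem. *Forum Math. Sigma*, 2014.
- **[For02]** J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *J. Comput. Syst. Sci.*, 2002.
- **[Gar73]** H. Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. *Ann. of Math.*, 1973.
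- **[GGMT25]** W. T. Gowers, B. Green, F. Manners, T. Tao. On a conjecture of Marton. *Ann. of Math.*, 2025.
- **[GLL22]** T. Gur, N. Lifshitz, S. Liu. Hypercontractivity on high dimensional expanders. *STOC*, 2022.
- **[LW20]** V. Lagerkvist, M. Wahlström. Sparsification of SAT and CSP problems via tractable extensions. *ACM Trans. Comput. Theory*, 2020.
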